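\documentclass[11pt]{article}
\usepackage[T5,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BB}{\mathbf{B}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\be}{\beta\eta}
\newcommand{\Nguyen}{{\fontencoding{T5}\selectfont Nguyễn}}

\title{The Word Problem for the $\BB$ Combinator Is $\PT$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that equality of terms built from the composition combinator $\BB$ alone is complete for polynomial time, for weak equality as well as for $\beta$- and $\be$-equality. This settles, in a strong form, the conjecture of Das, Mazza, \Nguyen{} and Zeilberger that convertibility in the \emph{planar $\lambda$-calculus} is $\PT$-complete. The approach they outlined needs much more of the calculus. Our proof uses no terms for Boolean values: a bit is the position of a pair of parentheses. The same construction gives $\PT$-completeness for planar terms whose diagrams are $3$-edge-connected, for a monoid generated by two planar terms, and for every non-trivial planar proper combinator taken together with the identity.
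\end{abstract}

\section{Introduction}

A \emph{linear} $\lambda$-term can neither copy nor discard its arguments, and yet normalizing such terms is as hard as any polynomial-time computation \cite{Mai04}. A \emph{planar} term cannot reorder its arguments either. How much further can one restrict the calculus before normalization becomes easy? We show that the full difficulty is already present in the single rule
\[
\BB\,x\,y\,z\ \to\ x\,(y\,z),
\]
which only inserts a pair of parentheses.

\subsection{Linear and Planar Terms}

The planar terms are those derivable by the following rules. Contexts are \emph{lists} of distinct variables, and there is no exchange rule.
\[
\frac{}{x\vdash x}
\qquad
\frac{\Gamma,x\vdash M}{\Gamma\vdash\lambda x.M}
\qquad
\frac{\Gamma\vdash M\quad \Delta\vdash N}{\Gamma,\Delta\vdash M\,N}
\]
Adding exchange gives the linear terms. Every $\beta$- or $\eta$-step makes a linear term smaller, so convertibility of linear terms is decidable in polynomial time. Mairson \cite{Mai04} proved the matching lower bound by encoding Boolean circuits. His two Booleans differ by an exchange of variables, so the proof does not apply to planar terms.

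Das, Mazza, \Nguyen{} and Zeilberger \cite{DMNZ24} conjectured that $\beta$-convertibility remains $\PT$-complete for planar terms. They had announced a proof in 2021, but it turned out to need a planar term for copying Booleans, which they could not find. In \cite{DMNZ24} they outline a second attempt, based on Church-encoded vectors of planar Booleans.

\subsection{The Results}

A \emph{$\BB$-term} is an applicative combination of copies of $\BB=\lambda xyz.x\,(y\,z)$. Application associates to the left. \emph{Weak equality} $=_w$ is the congruence generated by the rule displayed above. It implies $\beta$-equality, which implies $\be$-equality. The \emph{monomials} are the terms $\BB^n\BB$, where $\BB^0M=M$ and $\BB^{n+1}M=\BB\,(\BB^nM)$. All hardness results below are for logarithmic-space reductions.

\begin{theorem}\label{thm:main}
Weak equality, $\beta$-equality and $\be$-equality of $\BB$-terms are $\PT$-complete. They remain so for terms of the form $(\BB^{n_1}\BB)\,(\BB^{n_2}\BB)\cdots(\BB^{n_k}\BB)$.
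\end{theorem}

Since $\BB$-terms are closed planar terms, the conjecture follows. The theorem says considerably more, because the normal form of a $\BB$-term is just a bracketing of its bound variables. It has no abstractions in argument position, so it cannot contain tuples of encoded Booleans.

A second way to restrict planar terms is by the connectivity of their syntactic diagrams \cite{Fan22}. A diagram is $2$-edge-connected when the term has no closed proper subterm. This corresponds to the ban on empty antecedents in Lambek's calculus \cite{Lam58}. As the diagrams are trivalent away from the root, $3$-edge-connectivity is the most that one can ask for.

\begin{theorem}\label{thm:conn}
Both $\beta$-equality and $\be$-equality of $3$-connected closed planar terms are $\PT$-complete.
\end{theorem}

\subsection{Computing with Positions}

We regard a $\BB$-term as a sequence of trees. Applying it to a monomial deletes the first root and joins two adjacent trees. The monomial specifies the two trees \emph{by their place in the sequence}. When a root is deleted, its children join the sequence and all later trees are renumbered. Thus the shape of the trees at the front determines where a later monomial acts, however far away that is.

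This lets us send a bit to any position and copy it. Two bits sent to the same place add up, and the sum can be compared with a threshold. These operations suffice to evaluate monotone circuits. No crossover gadget is needed, since nothing physically passes over the trees in between.

\subsection{Related Work}

The closest work is the outline in \cite{DMNZ24}, which adapts the planar Booleans of Matsuoka \cite{Mat15}. We know of no flaw in that outline and claim no priority over it for the unrestricted planar calculus. It relies on normal forms such as $\lambda k.k\,\mathtt{false}\,\mathtt{true}$, which are neither equal to $\BB$-terms nor $2$-edge-connected. It therefore gives neither of our theorems, and we know of no earlier hardness result for either fragment.

The representation of $\BB$-terms by trees is not new. Building on work of Curry and Statman, Ikebuchi and Nakano \cite{IN20} give canonical forms for $\BB$-terms as composites of monomials, relate them to trees and to Thompson's group $F$, and study repeated application. Our Lemma~\ref{lem:run} is a version of this description, and Lemma~\ref{lem:test} rests on their equation $(\BB^m\BB)\circ(\BB^n\BB)=(\BB^{n+1}\BB)\circ(\BB^m\BB)$ for $m<n$. The word problem of Thompson's groups is in $\mathsf{AC}^1$ \cite{Bir04}, so it is application, rather than composition of monomials, that causes the hardness.

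The height function of Section~\ref{sec:heights} is the classical \L ukasiewicz encoding of forests \cite[Section 5.3]{Sta99}. In Section~\ref{sec:monoid} we use an equation from Hasegawa's axiomatization of planar combinatory algebras \cite{Has22}.

\subsection{Organization of This Paper}

Section~\ref{sec:forests} describes products of monomials as programs acting on forests. Section~\ref{sec:networks} puts monotone circuits into a convenient form, and Section~\ref{sec:simulation} simulates them and proves Theorem~\ref{thm:main}. Section~\ref{sec:variations} contains the proof of Theorem~\ref{thm:conn} and two further variations. Section~\ref{sec:conclusion} lists some remaining questions. Apart from the Church--Rosser theorems \cite{HS08}, the only outside result needed in the proofs is Theorem~\ref{thm:mcvp}.

\section{$\BB$-terms as Programs on Forests}\label{sec:forests}

\subsection{Forests and Steps}

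A \emph{tree} is a finite rooted ordered tree, and a \emph{leaf} is a tree with one node. The \emph{degree} of a node is its number of children. We write $\ch(T)$ for the list of immediate subtrees of $T$, and $S\,T$ for the tree obtained from $S$ by attaching $T$ as a new last child of the root.

When nodes are labelled by terms, we read a tree with root label $M$ and immediate subtrees $T_1,\dots,T_d$ as the term $M\,T_1\cdots T_d$. The operation $S\,T$ is then application.

A \emph{forest} is an infinite sequence of trees, all but finitely many of which are leaves. Its nodes are listed in preorder, tree after tree. Two forests are equal when they have the same shape.

\begin{definition}
For $n\ge0$ and a forest $(T_1,T_2,\dots)$, let
\[
\step_n(T_1,T_2,\dots)=\bigl(\ch(T_1),\ T_2,\dots,T_{n+1},\ T_{n+2}\,T_{n+3},\ T_{n+4},\dots\bigr).
\]
The \emph{target} of this step is the root of $T_{n+2}$.
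\end{definition}

A step deletes the first node and raises the degree of its target by one. The other nodes keep their degrees, and the preorder is unchanged.

\subsection{Running a Program}

A \emph{program} is a non-empty list $p=(n_1,\dots,n_k)$ of non-negative integers, written in unary. Its term is
\[
[p]=(\BB^{n_1}\BB)\,(\BB^{n_2}\BB)\cdots(\BB^{n_k}\BB).
\]
Its \emph{run} starts from the forest $\Phi_1$ consisting only of leaves, whose nodes we number $1,2,3,\dots$, and continues by $\Phi_{t+1}=\step_{n_t}(\Phi_t)$. Nodes keep their numbers, so $\Phi_t$ begins with node $t$. We write $\Phi(p)=\Phi_{k+1}$.

\begin{lemma}\label{lem:run}
Let $p$ have length $k$ and entries at most $\mu$, and let $N\ge k+\mu+1$. Then $[p]\,y_0\,y_1\cdots y_N$ weakly reduces to $y_0\,T_1\cdots T_r$. Here $T_1,\dots,T_r$ are the first trees of $\Phi(p)$, they have $N$ nodes in total, labelled $y_1,\dots,y_N$ in preorder, and all later trees of $\Phi(p)$ are leaves.
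\end{lemma}

\begin{proof}
Induction on $n$ gives the weak reduction
\begin{equation}\label{eq:monomial}
(\BB^n\BB)\,u_0\,u_1\cdots u_{n+2}\ \twoheadrightarrow\ u_0\,u_1\cdots u_n\,(u_{n+1}\,u_{n+2}).
\end{equation}
Label node $t$ by $\BB^{n_{t+1}}\BB$ for $1\le t<k$, and label node $k+i$ by $y_i$ for $0\le i\le N$. We claim that for each $t\le k$ the given term reduces to $\BB^{n_t}\BB$ applied to a list of first trees of $\Phi_t$, that these trees consist of the nodes $t,\dots,k+N$, and that all later trees of $\Phi_t$ are leaves.

This is clear for $t=1$, where the list has $k+N$ members. A step shortens the list by at most two, so at any time $t\le k$ it has at least $N-k+2\ge n_t+3$ members. We can therefore apply \eqref{eq:monomial}. It puts the first tree in head position and joins trees $n_t+2$ and $n_t+3$. The result is the label of node $t$ applied to the corresponding list for $\Phi_{t+1}$. This proves the claim, and the last step gives the lemma.
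\end{proof}

\begin{corollary}\label{cor:equal}
$[p]=_{\be}[q]$ if and only if $\Phi(p)=\Phi(q)$.
\end{corollary}

\begin{proof}
Take $N$ large and let $y_0,\dots,y_N$ be distinct variables. Then $[p]=_{\be}[q]$ if and only if $[p]\,y_0\cdots y_N=_{\be}[q]\,y_0\cdots y_N$. By Lemma~\ref{lem:run}, the normal forms of these two terms coincide exactly when the forests do.
\end{proof}

\subsection{Heights}\label{sec:heights}

Let $d_t$ be the target of step $t$ in a run. For $j\ge t$, the degree of node $j$ in $\Phi_t$ is the number of $s<t$ with $d_s=j$. Define the \emph{height} of any $j\ge1$ at time $t$ by
\[
h_t(j)=j-\bigl|\{s<t : d_s<j\}\bigr|.
\]

\begin{lemma}\label{lem:target}
The target $d_t$ is the least $j>t$ such that $h_t(j)\ge h_t(t)+n_t+1$.
\end{lemma}

\begin{proof}
For $j\ge t$ we have $h_t(j)-h_t(t)=\sum_{i=t}^{j-1}(1-\deg i)$, with degrees taken in $\Phi_t$. The sum of $1-\deg i$ over a whole tree is $1$. Over a proper initial segment of a tree it is at most $0$, because each non-root node of the segment, and also the next node, is a child of a node in the segment. So the sum first reaches $\ell\ge1$ when $j$ is the root of tree number $\ell+1$. Take $\ell=n_t+1$.
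\end{proof}

The same argument shows that a forest is determined by its sequence of degrees.

\subsection{Storing, Copying and Testing a Bit}

Compare the two forests
\[
(x_1\,x_2),\ x_3,\ x_4,\ \dots
\qquad\text{and}\qquad
x_1,\ (x_2\,x_3),\ x_4,\ \dots
\]
After the first node is deleted, $x_4$ is the third tree in one forest and the second tree in the other. So a step with a large parameter, taken at this moment, has its target one node earlier in the first case than in the second. It reproduces the same two patterns further along. Once $x_2$ and $x_3$ have also been deleted, the two fronts agree again. The bit has been moved, and the original has left no trace.

At the end of a computation we shall turn a bit into an equation as follows. Juxtaposition of programs denotes concatenation.

\begin{lemma}\label{lem:test}
Suppose that the first node of $\Phi(p)$ has degree $a\in\{0,1\}$. Then $\Phi(p\,(1,1))=\Phi(p\,(3,0))$ if and only if $a=0$.
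\end{lemma}

\begin{proof}
Write $\Phi(p)=(T_1,T_2,\dots)$. If $a=0$, both forests are
\[
(\ch(T_2),\ T_3\,T_4,\ T_5\,T_6,\ T_7,\dots).
\]
If $T_1$ has exactly one immediate subtree $U$, they are respectively
\[
(\ch(U),\ T_2,\ T_3\,T_4\,T_5,\ T_6,\dots)
\quad\text{and}\quad
(\ch(U),\ T_2\,T_3,\ T_4,\ T_5\,T_6,\dots).
\]
These differ in the first tree after $\ch(U)$.
\end{proof}

\section{Threshold Networks}\label{sec:networks}

A \emph{monotone circuit} is a list of gates. Each gate is a constant $0$ or $1$, or the conjunction or disjunction of two earlier gates. The value of the circuit is that of its last gate.

\begin{theorem}[Goldschlager \cite{Gol77}; see also {\cite[Section 6.2]{GHR95}}]\label{thm:mcvp}
Deciding whether a monotone circuit has value $1$ is $\PT$-complete under logarithmic-space reductions.
\end{theorem}

Since our basic operations are addition and comparison, we split each gate into these two parts.

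\begin{definition}
A \emph{network} consists of \emph{cells} $1,\dots,m$ and a set of \emph{wires} $(f,g,\theta)$, where $1\le f<g\le m$ and $\theta\in\{0,1,2\}$. Such a wire leaves $f$, enters $g$ and has \emph{threshold} $\theta$. The \emph{value} $v_g$ of a cell is defined recursively as the number of wires $(f,g,\theta)$ with $v_f\ge\theta$. The \emph{gap} of a wire $(f,g,\theta)$ is $\theta-v_f$. The network is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(N1)] At most two wires enter and at most two wires leave each cell. Exactly one wire enters cell $m$.
\item[(N2)] Every gap belongs to $\{-1,0,1,2\}$.
\item[(N3)] The gap of a wire is $0$ or $1$ if it enters cell $m$, or if it enters a cell with two incoming wires.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:network}
From a monotone circuit one can compute in logarithmic space an admissible network such that $v_m$ is the value of the circuit.
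\end{lemma}

\begin{proof}
We process the gates in order. Each gate gets a \emph{result cell}, whose value will be the value of the gate.
\begin{itemize}
\item For the constant $0$, the result cell has no incoming wire.
\item For the constant $1$, the result cell receives a wire of threshold $0$ from a new cell with no incoming wire.
\item For a binary gate we create a \emph{sum cell}, with a wire from it to the result cell. This wire has threshold $1$ for a disjunction and $2$ for a conjunction.
\end{itemize}
After the result cell of gate $i$ we place a chain of \emph{copy cells}, one for each input position of each later binary gate. Each copy cell receives a wire of threshold $1$ from the preceding cell. If its input position actually refers to gate $i$, it also sends a wire of threshold $1$ to the sum cell of the later gate. Finally, cell $m$ receives a wire of threshold $1$ from the result cell of the last gate.

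By induction, result cells and copy cells carry the intended Boolean values, and each sum cell carries the sum of the two inputs of its gate. Only sum cells have two incoming wires. The wires entering a sum cell or cell $m$ have threshold $1$ and come from cells of value $0$ or $1$. Wires of threshold $0$ come from cells of value $0$. Conditions (N1)--(N3) follow. The construction only needs counters ranging over gates and cells.
\end{proof}

\section{The Simulation}\label{sec:simulation}

\subsection{The Program of a Network}

Fix an admissible network with $m$ cells. To cell $g$ we assign the \emph{centre} $c_g=m+8g$ and the \emph{zone}
\[
Z_g=\{c_g-2,\ c_g-1,\ c_g,\ c_g+1,\ c_g+2\}.
\]
A wire entering $g$ will produce a target in $Z_g$, to the left of the centre if $v_f\ge\theta$ and to the right of it otherwise. A preliminary step keeps the centre itself from becoming a target. The value of $g$ then affects the height at two consecutive times, one for each outgoing wire.

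We define a program $p$ of length $c_m$. Its steps are of three kinds, and those of the first two kinds are \emph{aimed at} a cell.
\begin{enumerate}
\item For $1\le g\le m$, step $g$ is the \emph{seed step} of cell $g$ and is aimed at $g$. Its parameter is
\[
n_g=m+6g-1.
\]
\item The wires leaving a cell $f$, taken in lexicographic order, are \emph{fired} at times $c_f$ and $c_f+1$. If $(f,g,\theta)$ is fired at time $t$, then step $t$ is aimed at $g$ and
\[
n_t=c_g-t-D_t+\theta-1,
\]
where $D_t$ is the number of earlier steps aimed at one of the cells $f,\dots,g-1$.
\item Every other step is \emph{idle} and has $n_t=c_m+2$.
\end{enumerate}
At most three steps are aimed at any one cell. In the second case, therefore, $n_t\ge 8(g-f)-3(g-f)-2\ge3$, and $p$ is a well-defined program.

The definition uses only the wires and their thresholds, not the values of the cells. All parameters are $O(m)$ and are obtained by counting, so $p$ is computable in logarithmic space.

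\subsection{Correctness}

\begin{proposition}\label{prop:targets}
In the run of $p$, the targets are as follows.
\begin{enumerate}
\item The target of an idle step is greater than $c_m+2$.
\item The target of the seed step of $g$ is $c_g-1$.
\item The first wire fired into $g$ has target $c_g-2$, $c_g-1$, $c_g+1$ or $c_g+2$, according as its gap is $-1$, $0$, $1$ or $2$.
\item The second wire fired into $g$ has target $c_g-1$ if its gap is $0$, and target $c_g+1$ or $c_g+2$ if its gap is $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion holds because $d_t\ge t+n_t+1$. In particular, idle steps do not affect the height of any $j\le c_m+2$.

We prove the other assertions by induction on the time $t$. Let step $t$ be aimed at $g$. Let $C$ be the number of earlier steps aimed at cells less than $g$, and put
\[
H=c_g-1-C.
\]
By the induction hypothesis, each earlier step that is aimed at a cell has its target in the zone of that cell.

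\smallskip\noindent\emph{Heights before the zone.}
We show that $h_t(j)\le H-2$ for all $j<c_g-2$. Let $e$ be the least cell with $j\le c_e+2$, so that $e\le g$. The zones of all cells less than $e$ lie before $j$. At most $3(g-e)$ of the $C$ steps are aimed at the cells $e,\dots,g-1$. Hence
\[
h_t(j)\le j-C+3(g-e).
\]
If $e=g$, the right side is at most $c_g-3-C=H-2$. If $e<g$, it is at most
\[
c_e+2-C+3(g-e)=c_g+2-C-5(g-e)\le H-2.
\]

\smallskip\noindent\emph{Heights in the zone.}
The following table gives $h_t(j)-H$ for $j\in Z_g$, in terms of the earlier targets in $Z_g$.
\[
\begin{array}{l|ccccc}
\text{earlier targets in }Z_g & c_g-2 & c_g-1 & c_g & c_g+1 & c_g+2\\ \hline
\text{none} & -1&0&1&2&3\\
c_g-1 & -1&0&0&1&2\\
c_g-1,\ c_g-1 & -1&0&-1&0&1\\
c_g-1,\ c_g+1 & -1&0&0&1&1
\end{array}
\]
The first row applies to the seed step and the second to the first wire. For a second wire, (N3) says that the first wire had gap $0$ or $1$, so one of the last two rows applies.

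\smallskip\noindent\emph{The height sought by step $t$.}
Let $\delta$ be $0$ for a seed step, and the gap of the wire otherwise. We claim that
\begin{equation}\label{eq:level}
h_t(t)+n_t+1=H+\delta.
\end{equation}
For the seed step we have $t=g$ and $C=g-1$. No earlier target is less than $t$, so $h_t(t)=g$, and both sides equal $m+7g$.

Suppose that step $t$ fires $(f,g,\theta)$, so that $t\in\{c_f,c_f+1\}$. We count the earlier targets less than $t$.
\begin{itemize}
\item The earlier steps aimed at cells less than $f$ contribute $C-D_t$.
\item The seed step of $f$ contributes $1$.
\item All wires entering $f$ were fired before time $c_f$. By the induction hypothesis, those with gap at most $0$ have targets less than $c_f$, and there are $v_f$ of them. The others have targets at least $c_f+1\ge t$.
\item All remaining earlier steps have targets greater than $c_f+2$.
\end{itemize}
Thus $h_t(t)=t-(C-D_t)-1-v_f$. Adding $n_t+1=c_g-t-D_t+\theta$ gives $H+\theta-v_f$, which proves \eqref{eq:level}.

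\smallskip
All nodes of $Z_g$ are greater than $t$. By Lemma~\ref{lem:target} and \eqref{eq:level}, $d_t$ is the first node after $t$ of height at least $H+\delta$. Since $\delta\ge-1$, this node does not lie before $Z_g$. Reading it off the table gives the assertions.
\end{proof}

\begin{corollary}\label{cor:output}
The first node of $\Phi(p)$ has degree $1-v_m$.
\end{corollary}

\begin{proof}
This node is $c_m+1$. By Proposition~\ref{prop:targets}, the only step that can have it as target is the one firing the unique wire into $m$. By (N3), that wire has gap $0$ if $v_m=1$ and gap $1$ if $v_m=0$. Its target is $c_m-1$ in the first case and $c_m+1$ in the second.
\end{proof}

\subsection{From $\be$-equality to Weak Equality}

Terms with the same forest need not be weakly equal. They become so when given enough arguments, and we can choose closed arguments that do not identify distinct forests.

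\begin{lemma}\label{lem:weak}
From programs $q$ and $q'$ of the same length one can compute in logarithmic space a program $e$ with the following properties. If $\Phi(q)=\Phi(q')$, then $[q\,e]=_w[q'e]$. Otherwise $[q\,e]\ne_{\be}[q'e]$.
\end{lemma}

\begin{proof}
Let $k$ be the common length and $\mu$ the largest entry. Put
\[
N=k+\mu+1,\qquad S=k+N+1,\qquad e=(S,2S,\dots,(N+1)S).
\]
If $\Phi(q)=\Phi(q')$, apply Lemma~\ref{lem:run} with $y_0,\dots,y_N$ the monomials of $e$. It shows that $[q\,e]$ and $[q'e]$ weakly reduce to the same term.

Suppose that $\Phi(q)\ne\Phi(q')$. Define the \emph{width} of a forest to be the index of its last tree that is not a leaf, or $0$ if there is none. If a forest has width $w$ and its first node has degree $a$, then its image under $\step_n$ has width at most $\max(w,n+2)+a$. Each step creates one edge, so the degrees of the first $k$ deleted nodes add up to at most $k$. Hence $\Phi(q)$ and $\Phi(q')$ have width at most $\mu+2+k\le S$.

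If $w\le n+1$, the image has width exactly $a+n+1$. This determines $a$, and hence the original forest. So $\step_n$ is injective on forests of width at most $n+1$.

The programs $q\,e$ and $q'e$ have length $S$, so all degrees in their runs are at most $S$. By induction on $i$, both forests have width at most $iS+1$ just before the step of $e$ with parameter $iS$. They therefore remain distinct throughout, and Corollary~\ref{cor:equal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A weak reduction step removes one occurrence of $\BB$, and a $\beta$- or $\eta$-step on a linear term removes one abstraction. So all three equalities can be decided in polynomial time by comparing normal forms.

Given a monotone circuit, compute the network of Lemma~\ref{lem:network} and its program $p$. Put $q=p\,(1,1)$ and $q'=p\,(3,0)$. By Corollary~\ref{cor:output} and Lemma~\ref{lem:test}, the circuit has value $1$ if and only if $\Phi(q)=\Phi(q')$. Let $e$ be given by Lemma~\ref{lem:weak}. The terms $[q\,e]$ and $[q'e]$ are weakly equal if the value is $1$, and they are not even $\be$-equal if it is $0$. Each stage is computable in logarithmic space, so Theorem~\ref{thm:mcvp} completes the proof.
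\end{proof}

\section{Variations}\label{sec:variations}

\subsection{Three-Connected Planar Terms}

We follow the definitions in \cite{Fan22}. The \emph{diagram} of a closed linear term has a vertex for each abstraction and each application. Its \emph{tree edges} are the edges of the syntax tree between these vertices. Each variable occurrence gives a \emph{variable edge} from its parent to its binder. A term $\lambda z_0.M_0$ is \emph{$3$-connected} if deleting two edges never disconnects its diagram, unless they are the two edges at the root.

We assume that all bound variables have different names, and call a subterm \emph{compound} if it is not a variable.

\begin{lemma}\label{lem:cut}
Let $\lambda z_0.M_0$ be closed and linear, with $M_0$ compound. Suppose that every compound proper subterm of $M_0$ has at least two free variables, and that distinct compound subterms of $M_0$ have distinct sets of free variables. Then $\lambda z_0.M_0$ is $3$-connected.
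\end{lemma}

\begin{proof}
The tree edges form a spanning tree. Each of them lies directly above a compound subterm $N$ of $M_0$, and the variable edges leaving $N$ correspond to $\FV(N)$, which is not empty.

If only one tree edge is deleted, above $N$, then the diagram stays connected unless the other deleted edge is the only variable edge leaving $N$. In that case $N=M_0$ and both edges are at the root.

Suppose that the tree edges above $N$ and $N'$ are deleted. If these subterms are disjoint, a free variable of each joins it to the part containing the root. If $N'$ lies inside $N$, the spanning tree falls into an upper, a middle and a lower part. The upper part is joined to another part because $\FV(N)\ne\emptyset$. The same holds for the lower part because $\FV(N')\ne\emptyset$, and for the middle part because $\FV(N)\ne\FV(N')$. A graph on three vertices with no isolated vertex is connected.
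\end{proof}

To remove closed subterms we give each monomial two free variables, which wrap its result. The computation then continues inside the wrappers.

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Membership in $\PT$ is as before. Given a circuit, let $q=p\,(1,1)$ and $q'=p\,(3,0)$ be as in the proof of Theorem~\ref{thm:main}. Let $k$ be their length and $\mu$ their largest entry, and put
\[
r_t=\mu+k+2+2(k-t),\qquad N=r_1+1-k.
\]
For either of the two programs $(n_1,\dots,n_k)$, define
\begin{align*}
W_t&=\lambda u_0\dots u_{r_t}.\ z_t\,\bigl(z'_t\,(u_0\cdots u_{n_t}\,(u_{n_t+1}\,u_{n_t+2})\,u_{n_t+3}\cdots u_{r_t})\bigr),\\
P&=W_1\,W_2\cdots W_k\,y_0\cdots y_N,\\
M&=\lambda z_0\,z_1\,z'_1\dots z_k\,z'_k\,y_0\dots y_N.\ z_0\,P.
\end{align*}
The term $M$ is closed, planar, and computable in logarithmic space.

\smallskip\noindent\emph{Connectivity.}
Write $M=\lambda z_0.M_0$, and let $\Gamma$ be the list $z_1,z'_1,\dots,z_k,z'_k,y_0,\dots,y_N$. The compound subterms of $M_0$ are of three kinds.
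\begin{itemize}
\item Those containing $z_0$. Their free variables are $z_0$ and an initial segment of $\Gamma$. The segments have different lengths, and the empty one occurs only for $M_0$.
\item The initial parts of the product $P$ with at least two factors. Their free variables form initial segments of $\Gamma$ of different lengths, all at least four.
\item The compound subterms of some $W_t$. Their sets of free variables are $\{z_t,z'_t,u_0,\dots,u_{i-1}\}$ for $0\le i\le r_t+1$, the set $\{z'_t,u_0,\dots,u_{r_t}\}$, and pairwise distinct sets of at least two of the $u_i$.
\end{itemize}
So Lemma~\ref{lem:cut} applies.

\smallskip\noindent\emph{The normal form.}
Label node $t$ by $W_{t+1}$ for $1\le t<k$, and node $k+i$ by $y_i$. Let $a_t$ be the degree of node $t$ in $\Phi_t$, and let $a_0=0$. For $1\le t\le k+1$, let $Q_t$ be the term obtained by applying $W_t$ (or $y_0$, if $t=k+1$) to the first $r_t+1+a_{t-1}$ trees of $\Phi_t$. Then $Q_1=P$.

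For $t\le k$, the term $W_t$ consumes $r_t+1$ trees. It exposes the $a_t$ children of the first, and leaves $r_t-1=r_{t+1}+1$ further trees after joining two of them. Therefore
\[
Q_t\ \twoheadrightarrow_\beta\ z_t\,(z'_t\,Q_{t+1})\,L_t,
\]
where $L_t$ is the list of the $a_{t-1}$ trees that were not consumed. As $r_t>k$, all nodes in $L_t$ are labelled by variables. The same is true of the nodes in $Q_{k+1}$. Hence
\[
z_1\,(z'_1\,(\cdots(z_k\,(z'_k\,Q_{k+1})\,L_k)\cdots))\,L_1
\]
is the $\beta$-normal form of $P$. The resulting $\beta$-normal form of $M$ is also $\eta$-normal.

\smallskip\noindent\emph{Comparison.}
The runs of $q$ and $q'$ agree up to $\Phi_{k-1}=\Phi(p)$, so they have the same lists $L_1,\dots,L_{k-1}$.

If the circuit has value $1$, then $a_{k-1}=0$ by Corollary~\ref{cor:output}, so $L_k$ is empty for both programs. By the proof of Lemma~\ref{lem:test}, the degree $a_k$ and the forest $\Phi_{k+1}$ also agree. The two normal forms are then identical.

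If the circuit has value $0$, the same proof shows that the two forests $\Phi_{k+1}$ differ in tree number $a_k+1$. This tree occurs in $Q_{k+1}$, which is the argument of the unique occurrence of $z'_k$. So the two normal forms differ.
\end{proof}

\subsection{A Monoid with Two Generators}\label{sec:monoid}

The closed planar terms modulo $\be$-equality form a monoid under $M\circ N=\BB\,M\,N$. For a closed term $M$, put $M^\bullet=\lambda f.f\,M$. Application can be expressed by composition, through the equation
\begin{equation}\label{eq:bullet}
(M\,N)^\bullet=_{\be}N^\bullet\circ M^\bullet\circ\BB,
\end{equation}
which is the axiom $(\mathrm{app}\bullet)$ of \cite{Has22}. Indeed, the right side sends $f$ to $\BB\,f\,M\,N=f\,(M\,N)$.

\begin{corollary}
The monoid generated by $\BB$ and $\BB^\bullet$ has a $\PT$-complete word problem.
\end{corollary}

\begin{proof}
Words in the generators denote linear terms, so the problem is in $\PT$. For a $\BB$-term $M$, write $M$ in prefix notation and reverse the word. Then replace each occurrence of the constant by $\BB^\bullet$ and each application symbol by $\BB$. By \eqref{eq:bullet}, the resulting word denotes $M^\bullet$. Since $M^\bullet\,\II=M$ for $\II=\lambda x.x$, the map $M\mapsto M^\bullet$ is injective modulo $\be$. Now apply Theorem~\ref{thm:main}.
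\end{proof}

\subsection{Other Planar Combinators}

A \emph{planar proper combinator} is a closed planar term $\lambda y_0\dots y_N.\,y_0\,T_1\cdots T_r$ in which the $T_i$ contain no abstraction. Extending $T_1,\dots,T_r$ by leaves gives a forest. This is a bijection between forests $\Psi$ and $\be$-classes $\langle\Psi\rangle$ of such terms.

Let $\BB_d=\lambda f\,x_0\dots x_d.\,f\,(x_0\cdots x_d)$ for $d\ge1$. Its forest has degree sequence $d,0,0,\dots$. Taking $N$ large and $\beta$-reducing, we obtain the following.
\begin{itemize}
\item Applying $\langle\Psi\rangle$ to $\II$ deletes the first node of $\Psi$.
\item Applying $\langle\Psi\rangle$ to $\BB^n\BB_d$ adds $d$ to the degree of the root of tree $n+2$, and deletes the first node.
\end{itemize}

\begin{theorem}
Let $X$ be a planar proper combinator with $X\ne_{\be}\II$. Then $\be$-equality of applicative combinations of $X$ and $\II$ is $\PT$-complete.
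\end{theorem}

\begin{proof}
Only hardness needs proof. Suppose that the last node of positive degree in the forest of $X$ is node $j$, and that it has degree $d$. Applying $X$ to $j-1$ copies of $\II$ gives $\BB_d$. Applying $\BB_d\,M$ to $d-1$ copies of $\II$ gives $\BB\,M$. So $\BB^n\BB_d$ is equal to a combination of $X$ and $\II$ of size $O(n+1)$.

Given a program $(n_1,\dots,n_k)$, start from $\II$. For $t=1,\dots,k$, apply the current term to $\BB^{dn_t+d-1}\BB_d$ and then to $d-1$ copies of $\II$. We claim that after $t-1$ rounds, the degree sequence of the current forest arises from that of $\Phi_t$ by replacing each entry $a$ with the block $da,0,\dots,0$ of length $d$. This is clear for $t=1$.

Assume it for $t$, and measure heights from the first node of each forest. If a node of $\Phi_t$ has height $h$, then the first node of its block has height $dh$, and the other nodes of the block have height less than $d(h+1)$. So the height $d(n_t+1)$ is first reached at the first node of the block of $d_t$. By the proof of Lemma~\ref{lem:target}, this node is the root of tree $d(n_t+1)+1$. Round $t$ therefore adds $d$ to its degree and deletes the first block, which proves the claim.

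Consequently, the terms obtained from two programs $q$ and $q'$ are $\be$-equal if and only if $\Phi(q)=\Phi(q')$. This condition was shown to be $\PT$-hard in the proof of Theorem~\ref{thm:main}.
\end{proof}

This gives a dichotomy for finite sets of planar proper combinators that contain $\II$. Either all their combinations are $\be$-equal, or their word problem is $\PT$-complete.

\section{Conclusion and Future Work}\label{sec:conclusion}

Convertibility of planar $\lambda$-terms is $\PT$-complete. It stays so when the only primitive is $\BB$, and also when the terms are $3$-connected. In both cases the hardness comes from a single effect: deleting a root changes the positions of all later trees.

\subsection{Future Work}

We have not determined whether every non-trivial planar proper combinator has a $\PT$-complete word problem on its own, without $\II$. For $\BB$, the idle steps stand in for the identity. For other combinators it is not clear that short terms with this behaviour exist.

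Our programs also use monomials that change from step to step and have unbounded parameters. Is there a fixed finite set of $\BB$-terms whose left-associated products already have a $\PT$-complete equality problem? Our construction says nothing about repeated application of one fixed term, which is the subject of Nakano's conjecture on the $\rho$-property \cite{IN20}.

\end{document}
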